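\documentclass[11pt,a4paper]{amsart}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{introtheorem}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\supp}{\operatorname{supp}}
\newcommand{\RS}{\mathcal{R}_S}
\newcommand{\Ralg}{\mathcal{R}_{S,\mathrm{alg}}}
\newcommand{\Calg}{C^*_{u,\mathrm{alg}}(\Lambda_S)}
\newcommand{\Lrel}{\mathrel{\mathcal{L}}}

\title{The adjacency operator of an inverse semigroup}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
An inverse semigroup $S$ with a symmetric generating set gives rise to two C*-algebras on $\ell^2(S)$. One is the algebra $\RS$ built from $\ell^\infty(S)$ and the left regular representation. The other is the uniform Roe algebra of the union $\Lambda_S$ of the Sch\"utzenberger graphs. A theorem of Lled\'o and Mart\'inez says that they agree exactly when $\Lambda_S$ admits a finite labeling. We give a short proof in which the labeling is read off from a single approximation of the adjacency operator of $\Lambda_S$. Neither bounded geometry nor countability is assumed. We also include a direct identification of $\RS$ with a crossed product, whose definition needs a small correction.
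\end{abstract}

\maketitle

\section{Introduction}\label{sec_intro}

Let $G$ be a group with a finite symmetric generating set. Its uniform Roe algebra has three familiar descriptions (see, e.g., \cite[Proposition~5.1.3]{BO08} and \cite{R03}):
\begin{itemize}
\item the C*-algebra generated on $\ell^2(G)$ by the diagonal operators and the left translations;
\item the reduced crossed product $\ell^\infty(G)\rtimes_r G$;
\item the closure of the operators of finite propagation over the Cayley graph.
\end{itemize}
Lled\'o and Mart\'inez \cite{LM21} carried these constructions over to an inverse semigroup $S$ with a symmetric generating set $K$, which may be infinite. The first one yields an algebra $\RS$, and the role of the Cayley graph is played by the disjoint union $\Lambda_S=\Lambda(S,K)$ of the Sch\"utzenberger graphs. They found that the three descriptions agree precisely when $(S,K)$ \emph{admits a finite labeling}, which amounts to saying that finitely many elements of $S$ suffice to label all edges of $\Lambda_S$.

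The purpose of this article is to give a simpler proof of their result. It is the equivalence of the first two conditions below, stated for countable $S$ in \cite[Theorem~1]{LM21}. The third condition is the key to our proof.

\begin{introtheorem}\label{introthm}
For an inverse semigroup $S$ and a symmetric generating set $K$, the following are equivalent:
\begin{enumerate}
\item $(S,K)$ admits a finite labeling.
\item $\ell^\infty(S)\rtimes_r S\cong\RS=C^*_u(\Lambda_S)$, where the isomorphism is the canonical one.
\item The adjacency matrix of $\Lambda_S$ defines an operator belonging to $\RS$.
\end{enumerate}
\end{introtheorem}

The isomorphism in (2) holds for every $S$, but its statement requires care. The crossed product has to be taken on the subspace of $\ell^2(S)\otimes\ell^2(S)$ on which the proof of \cite[Theorem~2.5]{LM21} takes place. On the whole tensor product, where it is defined in \cite{LM21}, the isomorphism already fails for a semigroup with two elements (see Remark~\ref{rem_crossed}). This does not affect the comparison of $\RS$ with $C^*_u(\Lambda_S)$.

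The only earlier proof of (2)~$\Rightarrow$~(1) known to us is that of \cite[Theorem~3.25]{LM21}, which assumes that $\Lambda_S$ has bounded geometry. It enumerates $K$, selects a sequence of edges that are harder and harder to label, separates their initial vertices, and assembles them into an operator outside $\RS$. Under the same assumption we can replace all of this by the following argument.
\begin{quote}
The adjacency operator $A$ lies in $C^*_u(\Lambda_S)=\RS$, so $\|A-\sum_{s\in F}f_sV_s\|<1$ for some finite $F\subset S$ and some $f_s\in\ell^\infty(S)$. The sum then has a non-zero entry at every edge, and so $F$ labels every edge.
\end{quote}
One further short lemma shows that (2) forces bounded geometry, so that the assumption can be dropped. For (1)~$\Rightarrow$~(2) we only compose relations. This makes the comparison of distances in \cite[Lemma~3.13]{LM21} and the reformulation in \cite[Proposition~3.20]{LM21} unnecessary.

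Several ingredients are not new. Writing a finite propagation operator as a finite sum $\sum f_sV_s$ is the classical argument for groups. It was adapted to inverse semigroups in \cite{LM21}, and Chung, Mart\'inez and Szak\'acs \cite{CMS25} extended the resulting identification to proper right subinvariant metrics, where a labeling condition is part of the definition of properness. That the large entries of an element of a uniform Roe algebra form a controlled set is a standard observation (see, e.g., \cite[Lemma~2.2]{Z26}). Disjoint sets such as those in Lemma~\ref{lem_degree} are used by Manuilov and Zhu \cite[Section~4]{MZ18}, and the change of variables in Proposition~\ref{prop_crossed} is taken from \cite{LM21}. Our contribution is to use the adjacency operator as the test for a finite labeling, and to remove the bounded geometry hypothesis.

Section~\ref{sec_invsem} describes the dense subalgebra of $\RS$ in terms of supports and treats the crossed product. Section~\ref{sec_graphs} introduces $\Lambda_S$ and proves Theorem~\ref{introthm}.

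\medskip
\textbf{Conventions:} The inverse semigroup $S$ may have any cardinality and need not have a unit. The set $K=K^*\subset S$ is such that every element of $S$ is a product of one or more elements of $K$. All operators are bounded, and functions in $\ell^\infty(S)$ act diagonally on $\ell^2(S)$. The matrix entries and the support of an operator $T$ are
\[
T_{y,x}:=\langle\delta_y,T\delta_x\rangle,\qquad \supp T:=\{(y,x)\mid T_{y,x}\neq0\}.
\]
Subsets of $S\times S$ are composed and inverted as relations, so that $\supp(TT')\subset\supp T\circ\supp T'$ and $\supp T^*=(\supp T)^{-1}$.

\section{Inverse semigroups and their operators}\label{sec_invsem}

In an inverse semigroup each $s$ has exactly one $s^*$ with $ss^*s=s$ and $s^*ss^*=s^*$, and idempotents commute. We write $x\Lrel y$ when $x^*x=y^*y$. The $\mathcal{L}$-class of an idempotent $e$ is $L_e=\{x\mid x^*x=e\}$. For $s\in S$ and $F\subset S$ put
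\[
\Gamma_s:=\{(sx,x)\mid x\in S,\ s^*sx=x\},\qquad \Gamma_F:=\bigcup_{s\in F}\Gamma_s .
\]
The only result on inverse semigroups that we need is the Wagner--Preston representation \cite[Section~1.5]{L98}: each $\Gamma_s$ is the graph of a partial bijection of $S$, and
\begin{equation}\label{eq_wp}
\Gamma_s\circ\Gamma_t=\Gamma_{st},\qquad \Gamma_s^{-1}=\Gamma_{s^*}.
\end{equation}
Observe also that
\begin{equation}\label{eq_gamma}
\Gamma_F=\{(y,x)\mid x\Lrel y\ \text{ and }\ y\in Fx\}.
\end{equation}
Indeed, $s^*sx=x$ gives $(sx)^*sx=x^*x$. Conversely, $(sx)^*sx=x^*x$ gives $x=xx^*s^*sx=s^*sxx^*x=s^*sx$.

The \emph{left regular representation} assigns to $s$ the partial isometry $V_s$ on $\ell^2(S)$ whose matrix is the indicator function of $\Gamma_s$. Let $\Ralg$ be the $*$-algebra generated by the operators $fV_s$, with $f\in\ell^\infty(S)$ and $s\in S$, and let $\RS$ be its norm closure.

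\begin{definition}
A subset of $S\times S$ is \emph{finitely labeled} if it is contained in $\Gamma_F$ for some finite $F\subset S$.
\end{definition}

By \eqref{eq_wp}, finite unions, compositions and inverses of finitely labeled sets are finitely labeled.

\begin{lemma}\label{lem_support}
An operator on $\ell^2(S)$ belongs to $\Ralg$ if and only if its support is finitely labeled.
\end{lemma}
\begin{proof}
The operators with finitely labeled support form a $*$-algebra containing every $fV_s$, and hence containing $\Ralg$. Conversely, let $\supp T\subset\Gamma_F$ with $F$ finite. If $F$ is empty then $T=0$. Otherwise take $s\in F$ and put $f(y):=T_{y,s^*y}$, a function bounded by $\|T\|$. The matrix of $fV_s$ agrees with that of $T$ on $\Gamma_s$ and vanishes elsewhere. Thus $T-fV_s$ is supported in $\Gamma_{F\setminus\{s\}}$, and we conclude by induction on $|F|$.
\end{proof}

\subsection{The crossed product}\label{sec_crossed}
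This subsection is independent of Section~\ref{sec_graphs}. Consider the Hilbert space
\[
\mathcal{H}:=\bigoplus_{x\in S}\delta_x\otimes\ell^2(L_{xx^*})\subset\ell^2(S)\otimes\ell^2(S),
\]
spanned by the vectors $\delta_x\otimes\delta_y$ with $xx^*=y^*y$. By \eqref{eq_gamma}, each summand reduces the operators $1\otimes V_s$. Let $f\in\ell^\infty(S)$ act on $\mathcal{H}$ by
\[
\pi(f)(\delta_x\otimes\delta_y):=f(yx)\,\delta_x\otimes\delta_y .
\]
We define $\ell^\infty(S)\rtimes_r S$ to be the C*-algebra generated on $\mathcal{H}$ by the products $\pi(f)(1\otimes V_s)$. If $S$ is a group, then $\mathcal{H}$ is the whole tensor product and this is the usual reduced crossed product.

\begin{proposition}\label{prop_crossed}
For every inverse semigroup $S$, the assignment $fV_s\mapsto\pi(f)(1\otimes V_s)$ extends to a $*$-isomorphism $\RS\to\ell^\infty(S)\rtimes_r S$.
\end{proposition}
\begin{proof}
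Fix $x\in S$. If $y^*y=xx^*$, then $(yx)^*yx=x^*x$ and $yxx^*=y$. Together with the same identities for $x^*$, this shows that $y\mapsto yx$ is a bijection $L_{xx^*}\to L_{x^*x}$ with inverse $z\mapsto zx^*$. In particular, for $y\in L_{xx^*}$ we have $s^*sy=y$ if and only if $s^*syx=yx$. Therefore the unitary
\[
U_x\colon\delta_x\otimes\ell^2(L_{xx^*})\to\ell^2(L_{x^*x}),\qquad \delta_x\otimes\delta_y\mapsto\delta_{yx},
\]
carries $1\otimes V_s$ to $V_s$ and $\pi(f)$ to $f$. Each $\ell^2(L_e)$ reduces $\RS$, so $T\mapsto\bigoplus_xU_x^*TU_x$ is a $*$-homomorphism on $\RS$ with the required values on the generators. Its range is closed, and so equals $\ell^\infty(S)\rtimes_r S$. It is injective because every $\mathcal{L}$-class is of the form $L_{x^*x}$.
\end{proof}

\begin{remark}\label{rem_crossed}
In \cite[Section~2.1]{LM21} the operators act on all of $\ell^2(S)\otimes\ell^2(S)$. There $\pi(f)$ multiplies $\delta_x\otimes\delta_y$ by $f(yx)$ whenever $y^*yx=x$, and by $0$ otherwise. The resulting algebra is then conjugated by a partial isometry with initial space $\mathcal{H}$, so that only its restriction to $\mathcal{H}$ is identified with $\RS$.

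The restriction cannot be omitted. Take $S=K=\{0,1\}$ under multiplication, and order the pairs $(x,y)$ as $(0,0)$, $(0,1)$, $(1,1)$, $(1,0)$. On the whole tensor product,
\begin{align*}
\pi(f)(1\otimes V_1)&=\operatorname{diag}\big(f(0),f(0),f(1),0\big),\\
\pi(f)(1\otimes V_0)&=\operatorname{diag}\big(f(0),0,0,0\big).
\end{align*}
These operators generate $\mathbb{C}^3$, whereas $\RS=C^*_u(\Lambda_S)=\mathbb{C}^2$. We claim no priority for noticing a difficulty here: the acknowledgements of \cite{CMS25} credit B.~Armstrong with raising an issue about the construction of the crossed product.

The reduced crossed product of Buss, Exel and Meyer \cite{BEM17} is a different construction and is not the one meant in \cite{LM21} or here. Gondek and Starling \cite{GS25} show that it is canonically isomorphic to $\RS$ exactly when the groupoid $S\ltimes\beta S$ is Hausdorff.
\end{remark}

\section{Graphs and finite labelings}\label{sec_graphs}

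\subsection{The Sch\"utzenberger graphs}
The graph $\Lambda_S$ has vertex set $S$, and $x$ is joined to $y$ when $x\Lrel y$ and $y\in Kx$. Its restrictions to the $\mathcal{L}$-classes are the \emph{Sch\"utzenberger graphs} of $S$. By \eqref{eq_gamma}, the set of edges of $\Lambda_S$ is $\Gamma_K$, which is symmetric since $K=K^*$. Its \emph{adjacency matrix} $A$ is the indicator function of $\Gamma_K$. Thus loops are recorded and multiple edges are counted once. The \emph{degree} of a vertex is its number of neighbors. Bounded geometry of $\Lambda_S$ is the same as boundedness of the degrees.

Let $d$ be the path metric, with value $\infty$ between different components. An operator has \emph{finite propagation} if $d$ is bounded on its support. These operators form a $*$-algebra $\Calg$, whose closure is the \emph{uniform Roe algebra} $C^*_u(\Lambda_S)$.

\begin{definition}[{\cite[Definition~3.16]{LM21}}]\label{def_fl}
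The pair $(S,K)$ \emph{admits a finite labeling} if, for some finite $K_1\subset K$ and some integer $C\geq1$, the conditions $x\Lrel y$ and $y\in Kx$ imply that $y\in(K_1\cup K_1^2\cup\dots\cup K_1^C)x$.
\end{definition}

The sets $K_1\cup\dots\cup K_1^C$ are finite, and every finite subset of $S$ lies in one of them. By \eqref{eq_gamma}, the definition therefore says exactly that \emph{the edge set $\Gamma_K$ is finitely labeled}.

\subsection{The uniform Roe algebra}
The following lemma is needed only if $\Lambda_S$ is not assumed to have bounded geometry.

\begin{lemma}\label{lem_degree}
If $C^*_u(\Lambda_S)\subset\RS$, then the degrees of $\Lambda_S$ are bounded.
\end{lemma}
\begin{proof}
Suppose they are not. Then we can choose, one after another, pairwise disjoint sets $X_1,X_2,\ldots$ such that $X_n$ consists of $n$ neighbors of a single vertex. Pick $x_n\in X_n$. Let $T$ send $\delta_{x_n}$ to $n^{-1/2}\sum_{y\in X_n}\delta_y$, and all other basis vectors to $0$. This is a partial isometry with $d\leq2$ on its support, so $T\in C^*_u(\Lambda_S)$. Any $B\in\Ralg$ is supported in $\Gamma_F$ for some finite $F$. Hence $B\delta_{x_n}$ has at most $|F|$ non-zero coordinates, and
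\[
\|T-B\|^2\geq\|T\delta_{x_n}-B\delta_{x_n}\|^2\geq1-\frac{|F|}{n}\qquad\text{for all }n.
\]
So $\|T-B\|\geq1$ for every $B\in\Ralg$, and $T\notin\RS$.
\end{proof}

Together with Proposition~\ref{prop_crossed}, the next result proves Theorem~\ref{introthm}. It also contains the equality of the dense subalgebras asserted in \cite[Theorem~3.25]{LM21}.

\begin{theorem}\label{thm_main}
For an inverse semigroup $S$ and a symmetric generating set $K$, the following are equivalent:
\begin{enumerate}
\item\label{it_fl} $(S,K)$ admits a finite labeling.
\item\label{it_alg} $\Ralg=\Calg$.
\item\label{it_cstar} $\RS=C^*_u(\Lambda_S)$.
\item\label{it_adj} The adjacency matrix $A$ defines an operator belonging to $\RS$.
\end{enumerate}
\end{theorem}
\begin{proof}
(\ref{it_fl}) $\Rightarrow$ (\ref{it_alg}). By Lemma~\ref{lem_support}, it suffices to show that a subset of $S\times S$ is finitely labeled if and only if $d$ is bounded on it. If $s\in K^n$, then $d\leq n$ on $\Gamma_s$ by \eqref{eq_wp}, which gives one direction. For the other, $\Gamma_K$ is finitely labeled by hypothesis, and hence so is each of its powers $\Gamma_K\circ\dots\circ\Gamma_K$. The set $\{d\leq R\}$ is covered by finitely many of these powers and the diagonal. Finally, the diagonal lies in $\Gamma_K\circ\Gamma_K$: if $x$ is a product of generators beginning with $k$, then $kk^*x=x$, so $(x,x)\in\Gamma_{kk^*}=\Gamma_k\circ\Gamma_{k^*}$.

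(\ref{it_alg}) $\Rightarrow$ (\ref{it_cstar}). Take closures.

(\ref{it_cstar}) $\Rightarrow$ (\ref{it_adj}). By Lemma~\ref{lem_degree}, the degrees are at most some $N$. The Cauchy--Schwarz inequality gives
\[
\|A\xi\|^2\leq N\sum_{(y,x)\in\Gamma_K}|\xi(x)|^2\leq N^2\|\xi\|^2,
\]
so $A$ is bounded. Since $d\leq1$ on its support, $A\in C^*_u(\Lambda_S)=\RS$.

(\ref{it_adj}) $\Rightarrow$ (\ref{it_fl}). Choose $B\in\Ralg$ with $\|A-B\|<1$. For every edge $(y,x)$ we have $|1-B_{y,x}|<1$. Hence $\Gamma_K\subset\supp B$, which is finitely labeled by Lemma~\ref{lem_support}.
\end{proof}

\begin{remark}
The same argument gives the version for a single $\mathcal{L}$-class $L$, stated under bounded geometry in \cite[Theorem~3.26]{LM21}. The projection $p_L$ onto $\ell^2(L)$ commutes with $\RS$, so $p_L\RS p_L$ is the C*-algebra generated by the restrictions of the $fV_s$ to $\ell^2(L)$. The relations $\Gamma_s\cap(L\times L)$ still satisfy \eqref{eq_wp}. Using them in place of the $\Gamma_s$, the proofs of Lemmas~\ref{lem_support} and~\ref{lem_degree} and of Theorem~\ref{thm_main} apply unchanged. Thus $p_L\RS p_L$ is the uniform Roe algebra of the Sch\"utzenberger graph of $L$ if and only if the edge set of that graph is finitely labeled.
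\end{remark}

\begin{example}
Condition (\ref{it_adj}) can fail in two ways. If $S$ is a group and $K$ is infinite, then the columns of $A$ are not square summable, so $A$ defines no operator. For $S=K=(\mathbb{N},\min)$, considered in \cite[Example~3.28]{LM21}, we have $\Gamma_n=\{(m,m)\mid m\leq n\}$. Here the graph consists of loops alone and $A$ is the identity operator, which does not belong to $\RS=c_0(\mathbb{N})$.
\end{example}

\end{document}
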